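# The Range of Validity of the Crossover Distribution for the Weakly Asymmetric Simple Exclusion Process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the time-integrated current of the exclusion process with step initial condition, asymmetry of order $\sqrt\varepsilon$, and time of order $\varepsilon^{-2}$, at any location inside the rarefaction fan. In the limit the rescaled current follows the crossover distribution of the KPZ equation. We determine how far into the tails this remains true. The probability of a deviation $s$ is asymptotically equal to the crossover probability for $-\varepsilon^{-1/6}\ll s\ll\varepsilon^{-2/5}$, even for single values of the current, and both exponents are optimal. For all $|s|\ll\varepsilon^{-1}$ we obtain the logarithm of the ratio of the two tail probabilities, to leading order, in closed form.

## 1 Introduction

In the asymmetric simple exclusion process (ASEP) on $\mathbb Z$, each particle attempts jumps to the right at rate $p$ and to the left at rate $q=1-p>p$. An attempt succeeds if the target site is vacant. Initially exactly the positive sites are occupied. We write $\mathcal J(j,t)$ for the net number of jumps to the right across the bond $(j,j+1)$ up to time $t$. For fixed $p$ this current has Tracy-Widom fluctuations, as proved by Johansson [Jo] for $p=0$ and by Tracy and Widom [TW2] for $p>0$. For $p=q$ the fluctuations are Gaussian.

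The two laws are connected on the scale found by Bertini and Giacomin [BG],
$$q-p=\beta\sqrt\varepsilon,\qquad \text{time }\varepsilon^{-2}t,\qquad |j|\cong y\beta t\varepsilon^{-3/2},\quad 0\le y<1. \tag{1.1}$$
For this weakly asymmetric process (WASEP), Sasamoto and Spohn [SS] found that $2\beta\sqrt\varepsilon\,\mathcal J$, suitably centered, converges in law to $\gamma_t\xi_t$, where $\gamma_t=2^{-1/3}(1-y^2)^{2/3}\beta^{4/3}t^{1/3}$. They computed the distribution function $F_t$ of $\xi_t$, assuming the convergence of a Fredholm determinant. Independently, Amir, Corwin, and Quastel [ACQ] gave a complete proof for $y=0$ and identified the limit with the narrow wedge solution of the KPZ equation.

The tails of the limit are by now well understood [CG, CC, CCR, GH]. As $s\to\infty$,
$$\log(1-F_t(s))\sim-\tfrac43s^{3/2},\qquad \log F_t(-s)\sim-\tfrac4{15\pi}\gamma_ts^{5/2}.$$
Convergence in law does not say whether the particle system has these tails. At fixed asymmetry, Das and Zhu [DZ] proved a large deviation principle for one tail, and Ghosal and Silva [GS] obtained moderate deviations for the related six-vertex model. For asymmetry of order $\varepsilon$, Krajenbrink and Le Doussal [KL] derived the large deviation function by nonrigorous methods and matched its limits with the KPZ tails. These three works concern the leading order of the logarithm of a probability. We know of no earlier comparison of the WASEP and crossover tail probabilities themselves.

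We prove that, for $|s|\ll\varepsilon^{-1}$, the WASEP tail probability at $s$ equals that of $\xi_t$ times $\exp[-(1+o(1))\mathcal C+o(1)]$, where
$$\mathcal C\cong\begin{cases}\dfrac{4\beta^2(1+3y^2)}{15\gamma_t^2}\,\varepsilon\,s^{5/2}, & s>0,\\[2mm] \dfrac{2\beta}{9\pi^2}\sqrt\varepsilon\,|s|^3, & s<0,\ |s|\ll\varepsilon^{-1/3},\\[2mm] \dfrac{4\beta}{9\pi^2}\sqrt\varepsilon\,|s|^3, & s<0,\ |s|\gg\varepsilon^{-1/3}.\end{cases} \tag{1.2}$$
An explicit function interpolates between the last two lines. This is the analogue of Cramér's theorem on the zone of normal convergence. The range $|s|\ll\varepsilon^{-1}$ comprises all deviations that are small compared to the mean current. The precise statement is Theorem 5.1.

In Section 2 we write the law of the current as a contour integral, using an identity of Borodin and Olshanski [BO]. The main difficulty is that in the lower tail the Fredholm determinant is extremely small, so that kernel estimates give no relative accuracy. In Section 3 we express its logarithmic derivative through an extremal problem for entire functions, which is stable under changes of the weights. Such localization arguments are familiar for Christoffel functions [Lu] and Bergman kernels [Be]. Section 4 treats the contour integral, and Section 5 contains the result. Two technical estimates are proved in the appendices.

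## 2 A contour integration formula for the current

Let
$$\tau=\frac pq=e^{-\theta},\quad \kappa=1-\tau,\quad r=(q-p)\varepsilon^{-2}t,\quad a=|j|,\quad y=\frac ar,\quad \gamma=\theta\Big(\frac{r(1-y^2)^2}{16}\Big)^{1/3}.$$
We regard $\theta,r,a$ as free parameters and assume only that
$$\theta\to0,\qquad y\le y_*<1,\qquad 0<\gamma_1\le\gamma\le\gamma_2. \tag{2.1}$$
Thus $r\asymp\theta^{-3}$. On the scale (1.1), $\theta\sim2\beta\sqrt\varepsilon$ and $\gamma\to\gamma_t$. Limits are taken along arbitrary sequences satisfying (2.1), hence are uniform. Constants $c,C>0$ depend only on $y_*,\gamma_1,\gamma_2$, and $x_\pm=\max(\pm x,0)$.

By particle-hole symmetry, $N=-\mathcal J(j,\varepsilon^{-2}t)$ is distributed as the number of particles at sites $\le-a$. We set
$$e_z=\theta\Big(\frac{(r-a)^2}{4r}-\frac12-z\Big),\qquad H=e_N-\log\kappa. \tag{2.2}$$
Up to vanishing corrections, $H$ is the rescaled current of [SS]. It takes the lattice values $h_n=e_n-\log\kappa$, $n\ge0$.

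Let $\varphi_z$, $z\ge0$, be the orthonormal Laguerre functions for the weight $u^ae^{-u}$. Let $\mathcal X$ be the determinantal process on $\mathbb Z_{\ge0}$ with projection kernel $\mathcal K(z,z')=\int_r^\infty\varphi_z\varphi_{z'}\,du$, and put $\nu(z)=\mathcal K(z,z)$. With $(x;\tau)_\infty=\prod_{k\ge0}(1-x\tau^k)$ and $\sigma(x)=(1+e^{-x})^{-1}$, the identity of [BO] reads
$$e^{f(v)}:=\mathbb E\frac1{(-\kappa e^{v+H};\tau)_\infty}=\mathbb E\prod_{z\in\mathcal X}\frac1{1+e^{v+e_z}}=\det\big(1-\sigma(v+e_\cdot)\mathcal K\big). \tag{2.3}$$

The limit variable is $H_0=\log\mathcal Z(2\gamma^3,0)+\gamma^3/12$, where $\mathcal Z$ solves the stochastic heat equation with delta initial data. For $\gamma=\gamma_t$ it has the law of $\gamma_t\xi_t$. We use three known facts about it.

1. With $\mathfrak a_i$ the Airy point process, [BoG, Theorem 2.1] gives
$$e^{f_0(v,\gamma)}:=\mathbb E\exp(-e^{v+H_0})=\mathbb E\prod_i(1+e^{v+\gamma\mathfrak a_i})^{-1}. \tag{2.4}$$
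2. For $a=0$, $\beta=1$, and fixed $t$, $H\to H_0$ in law [ACQ]. Since $1/(-\kappa x;\tau)_\infty\to e^{-x}$ uniformly on $x\ge0$, in this case $f\to f_0$.
3. By [CC, Theorem 1.1], uniformly for $\gamma$ in compact subsets of $(0,\infty)$,
$$f_0(v,\gamma)\sim-\tfrac4{15\pi}\gamma^{-3/2}v^{5/2},\qquad v\to\infty. \tag{2.5}$$

**Lemma 2.1.** *The function $f$ is analytic in $|\Im v|<\pi$, and negative and decreasing on $\mathbb R$. For real $v$ and $|\phi|\le\phi_1<\pi$, with $C$ depending only on $\phi_1$,*
$$|f(v+i\phi)|\le C|f(v)|,\qquad |f'(v+i\phi)|\le C|f'(v)|,\qquad |f'(v)|\le C\big(f(v)-f(v+1)\big).$$

**Proof.** The complement of $\mathcal X$ is determinantal with kernel $1-\mathcal K$. Let $\chi_0\ge\chi_1\ge\dots$ be the eigenvalues of $(1-\mathcal K)\operatorname{diag}(e^{e_z})(1-\mathcal K)$. By the min-max principle $0\le\chi_z\le e^{e_z}$, and
$$e^{f(v)}=\prod_{z\ge0}\frac{1+e^v\chi_z}{1+e^{v+e_z}},\qquad f(v)=-\sum_{z\ge0}\int_{\log\chi_z}^{e_z}\sigma(v+x)\,dx. \tag{2.6}$$
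Now use $|\sigma(x+i\phi)|\le C\sigma(x)$, $|\sigma'(x+i\phi)|\le C\sigma'(x)$, and $|\sigma''|\le\sigma'$. $\square$

Let $\phi_0=\pi-\frac1{10}$. Choose $\ell_1$ such that $\kappa\ell_1\in[\frac75,\frac32]$ is a half-integer power of $\tau$. For $\ell<\ell_1$, the positively oriented contour $\Gamma(\ell)$ consists of three parts:

- the inner arc $|\mu|=\ell$, $|\arg\mu|\le\phi_0$;
- the two rays $|\arg\mu|=\phi_0$, $\ell\le|\mu|\le\ell_1$;
- the closing arc $|\mu|=\ell_1$, $|\arg\mu|\ge\phi_0$.

We set $E(\mu)=(-\kappa\tau\mu;\tau)_\infty$. Inversion formulas of the following type go back to [TW1, BCS].

**Lemma 2.2.** *For $h=h_n$,*
$$\mathbb P(H=h)=\frac\kappa{2\pi i}\int_{\Gamma(\ell)}E(\mu)\,e^{f(\log\mu-h)}\,d\mu. \tag{2.7}$$
*If $|\arg\mu|\ge\phi_0$ and $|\mu|\le\ell_1$, then $|E(\mu)|\le e^{-|\mu|/9}$. On the closing arc, the modulus of the integrand is at most $e^{\ell_1/32}$ times its modulus at the ends of the rays.*

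**Proof.** The integrand is the expectation of $E(\mu)/(-\kappa\tau^{N-n}\mu;\tau)_\infty$. For $N>n$ this is a polynomial. For $N<n$ it is $O(\mu^{-2})$, with all poles in $[-1/\kappa,0)$. For $N=n$ it equals $(1+\kappa\mu)^{-1}$. This proves (2.7).

The bound on $E$ follows from $|1+xe^{i\phi}|^2\le e^{-x/4}$, valid for $0\le x\le\frac32$ and $\phi_0\le\phi\le\pi$.

By (2.6) the integrand equals $\prod_z(1+\mu e^{-h}\chi_z)\big/\prod_{k=0}^n(1+\kappa\tau^{-k}\mu)$. The modulus of the numerator decreases with $|\arg\mu|$. For $x\ge\frac75$ one has $|1+xe^{i\phi_0}|/(x-1)\le\exp[49/(800x)]$. Multiplying over $x=\kappa\ell_1\tau^{-k}$ gives the last claim. $\square$

## 3 The Fredholm determinant and its limit

Throughout, $\delta=\theta^2$. This section proves the following estimate.

**Proposition 3.1.** *For $v\le c/\delta$,*
$$|f(v)-f_0(v,\gamma)|\le C\delta\,(v_++\log\delta^{-1})(1+v_+)^{5/2}. \tag{3.1}$$
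*Moreover $-\partial_vf_0$ is increasing, and $-\partial_vf_0\sim\frac2{3\pi}(v/\gamma)^{3/2}$ as $v\to\infty$.*

**An extremal problem.** Write $\mathrm{sh}=\sinh(\theta/2)$ and $\mathrm{ch}=\cosh(\theta/2)$. We substitute $u=2\,\mathrm{sh}\,Y^2$ and regard the $\varphi_z$ as orthonormal in $L^2(dY)$. The point $u=r$ becomes $Y_0\asymp1/\delta$.

Let $k_Y=(\sigma(v+e_z)^{1/2}\varphi_z(Y))_{z\ge0}$ and $A_Y=\int_Y^\infty k_{Y'}\otimes k_{Y'}\,dY'$. Then $e^f=\det(1-A_{Y_0})$, so that
$$f(v)=-\int_{Y_0}^\infty R(Y)\,dY,\qquad R(Y)=\langle k_Y,(1-A_Y)^{-1}k_Y\rangle=\sup_{x\in\ell^2}\frac{|\langle k_Y,x\rangle|^2}{\langle x,(1-A_Y)x\rangle}. \tag{3.2}$$
In terms of $g(Y)=\langle k_Y,x\rangle$, and since $1/\sigma(x)=1+e^{-x}$, this becomes
$$R(Y)=\sup_g\frac{|g(Y)|^2}{\|g\|^2+\int_0^Y|g|^2},\qquad \|g\|^2=\sum_ze^{-v-e_z}|\langle\varphi_z,g\rangle|^2. \tag{3.3}$$

Put $\bar v=v+\theta r(1+y^2)/4$. By the Hille-Hardy formula (A.3), the norm $\|\cdot\|$ has the reproducing kernel $2\sqrt{YY'}\,e^{\bar v-\mathrm{ch}(Y^2+Y'^2)}I_a(2YY')$. Expand $I_a$ and use $\frac2\pi\int_{\mathbb C}|\omega|^{2n+a}K_a(2|\omega|)\,d^2\omega=n!\,(n+a)!$. It follows that the admissible functions in (3.3) are
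$$g(Y)=\sqrt2\,Y^{a+1/2}e^{\bar v/2-\mathrm{ch}\,Y^2}F(Y^2),\qquad \|g\|^2=\frac2\pi\int_{\mathbb C}|F(\omega)|^2|\omega|^aK_a(2|\omega|)\,d^2\omega, \tag{3.4}$$
with $F$ entire. We call the two terms in the denominator of (3.3) the planar norm and the line norm.

**Local form of the weights.** With $X=2Y^2$ define
$$\psi(Y)=\bar v-2(\mathrm{ch}-1)Y^2,\qquad U(Y)=X-\sqrt{X^2+a^2}+a\operatorname{arsinh}(a/X),\qquad m=\psi-U.$$
Then $\lambda(Y):=-m'(Y)=4Y\big(\mathrm{ch}-\sqrt{1+a^2/X^2}\big)$ is increasing for $Y\ge Y_0$. For $Y\ge Y_0/2$ one has $U'=O(1)$ and $\psi'',U''=O(\delta)$. With $\Lambda$ as in (A.4),
$$m(Y_0)=v+\Lambda(\theta)=v+\gamma^3/12+O(\delta),\qquad \lambda(Y_0)=2\gamma^{3/2}+O(\delta). \tag{3.5}$$

Fix $Y_1\in[Y_0,Y_0+C/\delta]$ and set
$$G(\zeta)=g(Y_1+\zeta)\exp\tfrac12\big[\psi(Y_1)-\psi(Y_1+\zeta)+U'(Y_1)\zeta\big],$$
so that $G(0)=g(Y_1)$. Insert (A.2) in (3.4), and note that $|Y_1+\zeta|=Y_1+\Re\zeta+O(\delta|\zeta|^2)$. On the disc $|\zeta|\le Y_0/2$, the planar and line norms then have the densities $|G|^2$ times
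$$\tfrac2{\sqrt\pi}\,e^{-m(Y_1)-4(\Im\zeta)^2+O(\delta+\delta|\zeta|^2)}\qquad\text{and}\qquad e^{-\lambda(Y_1)\zeta+O(\delta\zeta^2)}, \tag{3.6}$$
respectively. Accordingly we introduce the Gaussian problem
$$R_k(m,\lambda)=\sup_{G\text{ entire}}\frac{|G(0)|^2}{\frac2{\sqrt\pi}e^{-m}\int_{\mathbb C}|G|^2e^{-4k^2(\Im\zeta)^2}d^2\zeta+\int_{-\infty}^0|G|^2e^{-\lambda x}dx}. \tag{3.7}$$
$R_k$ increases in $k$ and $m$ and decreases in $\lambda$. By scaling, $R_k(m,\lambda)=kR_1(m+\log k,\lambda/k)$.

Dropping the line norm bounds each supremum by the diagonal of the reproducing kernel. Together with (A.1) this gives
$$R_1(m,\lambda)\le Ce^m,\qquad R(Y)\le Ce^{m(Y)}\quad(Y\ge Y_0). \tag{3.8}$$

**Lemma 3.2.** *For $v\le1/\delta$, $Y_1$ as above, $m=m(Y_1)$, and $\lambda=\lambda(Y_1)$,*
$$(1-C\delta)R_{1-C\delta}(m,\lambda)-e^{-1/\delta}\le R(Y_1)\le(1+C\delta)R_{1+C\delta}(m,\lambda)+e^{-1/\delta}.$$

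The proof is given in Appendix B.

**Proof of Proposition 3.1.** Let $\Phi(m,\lambda)=\int_0^\infty R_1(m-\lambda x,\lambda)\,dx$. It increases in $m$ and decreases in $\lambda$. Put
$$\bar m=v+\gamma^3/12,\qquad \bar\lambda=2\gamma^{3/2},\qquad \eta_1=\delta(v_++\log\delta^{-1}),\qquad x_1=\eta_1/(\delta\bar\lambda).$$
By (3.5), (3.8), and the concavity of $m$, the range $Y>Y_0+x_1$ contributes $O(\delta)$ to (3.2). The same is true of the range $x>x_1$ in the integrals $\Phi$ below. On $[Y_0,Y_0+x_1]$ one has $\lambda(Y)=\bar\lambda+O(\eta_1)$. Lemma 3.2 and monotonicity therefore yield
$$(1-C\delta)\Phi(\bar m-C\delta,\bar\lambda+C\eta_1)-C\delta\le-f(v)\le(1+C\delta)\Phi(\bar m+C\delta,\bar\lambda-C\eta_1)+C\delta. \tag{3.9}$$

To identify $\Phi$, take $a=0$, $\beta=1$, and fixed $v,t$, so that $f\to f_0$. Then for every small $\epsilon>0$,
$$\Phi(\bar m-\epsilon,\bar\lambda+\epsilon)\le-f_0(v,\gamma)\le\Phi(\bar m+\epsilon,\bar\lambda-\epsilon).$$
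This holds for all $v$ and $\gamma$, and $f_0$ is continuous. Hence $-f_0(v,\gamma)=\Phi(\bar m,\bar\lambda)$. In particular $-\partial_vf_0=R_1(\bar m,\bar\lambda)/\bar\lambda$ is increasing, so (2.5) may be differentiated. This proves the second assertion.

It remains to control the dependence on $\gamma$. Let $b_i=v+\gamma\mathfrak a_i$, and let $\mathbb E'$ refer to the Airy process reweighted by the product in (2.4). Since $\gamma\mathfrak a_i\ge-v_+-(b_i)_-$,
$$\gamma\,\partial_\gamma f_0=-\mathbb E'\sum_i\gamma\mathfrak a_i\,\sigma(b_i)\le v_+|\partial_vf_0|+\mathbb E'V,\qquad V=\sum_i(b_i)_-\sigma(b_i).$$
The weight is at most $1$, so the relative entropy of the reweighted process is at most $|f_0|$. Therefore $\mathbb E'V\le|f_0|+\log\mathbb Ee^V$. The bound $\det(1+B)\le e^{\operatorname{tr}B}$ for $B\ge0$, and the square root growth of the Airy density, give $\log\mathbb Ee^V\le C(1+v_+)^{1/2}$. Hence
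$$\partial_\gamma f_0\le C(1+v_+)^{5/2}.$$

In (3.9) the upper bound involves $-f_0$ at a smaller value of $\gamma$, and the lower bound at a larger one. In both, $v$ and $\gamma$ are shifted by $O(\eta_1)$. The one-sided estimate therefore suffices, and (3.1) follows. $\square$

## 4 The $\mu$-integration and saddle point analysis

### 4.1 Bounded $h$

Use $\Gamma(1)$ in (2.7), and let $h$ be bounded from below. By Lemma 2.1 and Proposition 3.1, $|f(\log\mu-h)|\le C(1+\log|\mu|)^{5/2}$ on the inner arc and on the rays. By Lemma 2.2,
$$\text{the part }|\mu|\ge\ell\text{ of the integral in (2.7) is }O(e^{-c\ell}),\qquad 1\le\ell\le\ell_1. \tag{4.1}$$

**Proposition 4.1.** *$H_0$ has a positive density $\rho_\gamma(h)$, jointly continuous in $h$ and $\gamma$. For bounded lattice points $h$, $\ \mathbb P(H=h)\sim\theta\rho_\gamma(h)$.*

**Proof.** We may assume that $\gamma$ converges. By (3.1), $f\to f_0$ on $\mathbb R$, so $H\to H_0$ in law. By Lemma 2.1 and Vitali's theorem, the convergence of $f$ extends to the strip. By (4.1), $\mathbb P(H=h)/\theta$ then converges locally uniformly to the jointly continuous function
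$$\frac1{2\pi i}\int e^{\mu+f_0(\log\mu-h,\gamma)}\,d\mu,$$
where the rays now extend to infinity. This function is therefore the density of $H_0$.

By (2.4), $e^{H_0}$ has the law of $\sum_i\mathsf E_ie^{\gamma\mathfrak a_i}$ with independent standard exponential $\mathsf E_i$, as observed in [GoS]. By (2.5), $\mathbb P(e^{H_0}<x)>0$ for every $x>0$. Conditioning on everything except $\mathsf E_1$ shows that the density is locally bounded away from zero. $\square$

### 4.2 The lower tail

For $h<0$ let
$$\mu_0=\frac2{3\pi}\Big(\frac{|h|}\gamma\Big)^{3/2},\qquad u_0=\log\mu_0,\qquad J^-(u)=\log E(e^u)+f(u+|h|).$$

**Proposition 4.2.** *Let $h\to-\infty$ along lattice points, with $\theta\mu_0\to0$. The minimum of $J^-$ on $[u_0-1,u_0+1]$ is attained at $u_*=u_0+o(1)$, and*
$$\mathbb P(H=h)\sim\theta\sqrt{\mu_0/2\pi}\;e^{J^-(u_*)}. \tag{4.2}$$

**Proof.** Let $v_0=u_0+|h|$. Near $v_0$ the right side of (3.1) is $o(\mu_0)$. Hence $(f(v_0+x)-f(v_0))/\mu_0\to-x$ for real $x$. By Lemma 2.1 and Vitali's theorem, this holds locally uniformly in $|\Im x|<\pi$. Also $\log E(\mu)=\mu+o(\mu_0)$ for $\mu=O(\mu_0)$. Therefore
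$$\mu_0^{-1}\big(J^-(u_0+x)-J^-(u_0)\big)\to e^x-1-x, \tag{4.3}$$
locally uniformly in the strip and with all derivatives. This gives the claim on $u_*$.

Use the contour $\Gamma(e^{u_*})$. On its inner arc,
$$J^-(u_*+i\phi)-J^-(u_*)=\mu_0\big(e^{i\phi}-1-i\phi+o(1)\phi^2\big),$$
and Laplace's method yields the right side of (4.2). By (4.3), for every fixed $C_1$ the part of the rays with $|\mu|\le C_1\mu_0$ is smaller by a factor $e^{-c\mu_0}$.

On the rest of the rays, $v=\log|\mu|+|h|$ is at most $1/\theta$. There Lemma 2.1 and Proposition 3.1 give $|f'(v)|\le Cv^{3/2}$, and hence
$$\Re f(v\pm i\phi_0)\le f(u_*+|h|)+C\big(\mu_0+(\log|\mu|)^{3/2}\big).$$
For $C_1$ large, the integrand is thus at most $\exp[f(u_*+|h|)-|\mu|/10]$. By Lemma 2.2, this part and the closing arc are negligible. $\square$

### 4.3 The upper tail

Here the first term of the Fredholm series dominates, as it does on the logarithmic scale in [DT, DZ]. We need $M(w)=\sum_z\nu(z)e^{we_z}$. In Appendix A we show that, for $1\le|w|\le c/\theta$ and $|\arg w|\le\pi/8$,
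$$M(w)=\frac{e^{\Lambda(\theta w)}}{2\sqrt\pi\,(\gamma w)^{3/2}}\big(1+O(\theta^2|w|^2)\big), \tag{4.4}$$
where $\Lambda$ is analytic and
$$\Lambda(\theta w)=\frac{\gamma^3w^3}{12}\Big(1-\frac{1+3y^2}{40}\theta^2w^2+O(\theta^4|w|^4)\Big). \tag{4.5}$$

Let $\mathfrak g(k)=\tau^k(\tau^{k+1};\tau)_\infty$, which vanishes for integers $k<0$. For $n\in\mathbb Z$ define
$$P_1(h_n)=\sum_z\nu(z)\,\mathfrak g(n-z).$$

**Lemma 4.3.** *For all lattice points $h\ge C$, with $A=\{z:e_z>\frac9{10}h\}$ and $\nu(A)=\sum_{z\in A}\nu(z)$,*
$$|\mathbb P(H=h)-P_1(h)|\le Ce^{-h/2}P_1(h)+C\theta\exp(-ce^{h/20})+C\theta e^{h/10}\nu(A)^2. \tag{4.6}$$

**Proof.** Put $\mu_z=-e^{h-e_z}$ and $\sigma_z=\sigma(\log\mu-h+e_z)=\mu/(\mu-\mu_z)$. The residue of $-\kappa E\sigma_z$ at $\mu_z$ is $\mathfrak g(n-z)$, and $0\le\mathfrak g(n-z)\le\kappa|\mu_z|e^{-\tau|\mu_z|}$.

Let $\ell_h=\min(e^{h/20},\ell_1)$. We sort the Fredholm series of (2.3) by the number of indices in $A$, and bound the minors of $\mathcal K$ by Hadamard's inequality. This gives
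$$e^{f(\log\mu-h)}=D-\sum_{z\in A}\nu(z)\sigma_zD_z+D_{\rm rem},\qquad |D_{\rm rem}|\le\Big(\sum_A\nu|\sigma_z|\Big)^2e^{\sum\nu|\sigma_z|},$$
where $D$ and the $D_z$ involve only the $\sigma_{z'}$ with $z'\notin A$.

For $|\mu|\le\ell_h$ one has $\sum_{z\notin A}\nu|\sigma_z|\le2\ell_he^{-h}M(1)$. Hence $D$ and the $D_z$ are analytic in this disc and equal $1+O(e^{-h/2})$.

On the inner arc and the rays of $\Gamma(1)$ one has $|\sigma_z|\le C$. The closing arc lies in $|\mu|\le\ell_h$ only if $\ell_h=\ell_1$. In that case $|\sigma_z|\le C/\theta\le Ce^{h/20}$ on it, by the choice of $\ell_1$. Since $\nu(A)\le M(1)e^{-9h/10}$, integrating $D_{\rm rem}$ over $\Gamma(1)\cap\{|\mu|\le\ell_h\}$ gives the last term of (4.6).

Suppose $\ell_h=\ell_1$. Then the contour is closed and every $z\le n$ belongs to $A$. The residue theorem completes the proof.

Suppose $\ell_h<\ell_1$. The part $|\mu|>\ell_h$ is covered by (4.1). For $D$, and for each $z\in A$ separately, close the contour across the negative axis by an arc of radius $\ell_h$ or $\ell_h/2$. Choose the radius so that it differs from $|\mu_z|$ by at least $\ell_h/4$. By Lemma 2.2 the total error is $O(\theta e^{-c\ell_h})$. The residues missed in this way have $|\mu_z|\ge\ell_h/2$, and their contribution to $P_1$ is at most
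$$C\kappa e^{-c\ell_h}\sum_z\nu(z)|\mu_z|^{-1}\le C\theta e^{-c\ell_h}.\qquad\square$$

Let $\Gamma_\tau(1+w)=\kappa^{-w}(\tau;\tau)_\infty/(\tau^{1+w};\tau)_\infty$ be the $q$-gamma function with base $\tau$. For $h>0$ put
$$w_0=2\sqrt{h/\gamma^3},\qquad J^+(w)=-wh+\Lambda(\theta w)+\log\Gamma_\tau(1+w).$$

**Proposition 4.4.** *Let $h\to\infty$ along lattice points, with $\theta^2h\to0$. The minimum of $J^+$ on $[0.9w_0,1.1w_0]$ is attained at $w_*\sim w_0$, and*
$$\mathbb P(H=h)\sim\frac\theta{8\pi h}\,e^{J^+(w_*)},\qquad J^+(w_*)\sim-\tfrac23w_0h. \tag{4.7}$$

**Proof.** By Euler's identity $\sum_kx^k/(\tau;\tau)_k=1/(x;\tau)_\infty$,
$$\sum_nP_1(h_n)e^{wh_n}=M(w)\Gamma_\tau(1+w),\qquad\Re w>0. \tag{4.8}$$
Hence
$$P_1(h)=\frac\theta{2\pi}\int_{-\pi/\theta}^{\pi/\theta}e^{-wh}M(w)\Gamma_\tau(1+w)\,dx,\qquad w=w_*+ix.$$

We have
$$\partial_w^2\log\Gamma_\tau(1+w)=\sum_{k\ge1}\frac{\theta^2}{4\sinh^2(\theta(k+w)/2)}, \tag{4.9}$$
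which is bounded in modulus by $\sum_{k\ge1}(k+\Re w)^{-2}$. Also $\log\Gamma_\tau(1+w)$ vanishes at $w=0$ and $w=1$. Together with (4.5), this gives $(J^+)'(w_0)=o(w_0^2)$ and $(J^+)''(w)=\gamma^3w/2+o(w_0)$ for $|w-w_0|\le w_0/10$. So $w_*\sim w_0$. By (4.4) and Laplace's method, the range $|x|\le w_0/20$ contributes $(1+o(1))\,\theta e^{J^+(w_*)}/(2\pi\gamma^3w_0^2)$, which is the expression in (4.7).

For larger $|x|$ we use $|M(w)|\le M(w_*)$ and
$$\frac{|\Gamma_\tau(1+w)|}{\Gamma_\tau(1+w_*)}\le\prod_{1\le k\le w_0}\frac{1-\tau^{k+w_*}}{|1-\tau^{k+w}|}\le\big(1+cx^2/w_0^2\big)^{-w_0/3}.$$
This range is therefore smaller by a factor $e^{-cw_0}$.

Finally,
$$\nu(A)\le M(w_0)e^{-9w_0h/10}\le e^{-w_0h/2},$$
so the right side of (4.6) is $o(P_1(h))$. $\square$

## 5 One-point distribution of the particle current

With $\mu_0=\frac2{3\pi}(|h|/\gamma)^{3/2}$ as before, define
$$\Psi(b)=\int_0^b\log\frac{e^x-1}x\,dx,\qquad \mathcal C(h)=\begin{cases}\theta^{-1}\Psi(\theta\mu_0), & h\le0,\\[1mm] \dfrac{1+3y^2}{15\gamma^{9/2}}\,\theta^2h^{5/2}, & h\ge0.\end{cases}$$
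Note that $\Psi(b)\sim b^2/4$ as $b\to0$ and $\Psi(b)\sim b^2/2$ as $b\to\infty$. With $h=\gamma s$ and $\theta\sim2\beta\sqrt\varepsilon$ this gives (1.2).

**Theorem 5.1.** *Assume (2.1) and $h=o(\theta^{-2})$. Let $H$ be the rescaled current (2.2), and let $H_0$ be the crossover variable with the same $\gamma$.*

*(i) For $h\le0$ and for $h\ge0$, respectively,*
$$\log\frac{\mathbb P(H\le h)}{\mathbb P(H_0\le h)}=-(1+o(1))\,\mathcal C(h)+o(1),\qquad \log\frac{\mathbb P(H>h)}{\mathbb P(H_0>h)}=-(1+o(1))\,\mathcal C(h)+o(1).$$

*(ii) If $h$ is a lattice point and $h_-=o(\theta^{-2/3})$, then*
$$\log\frac{\mathbb P(H=h)}{\theta\rho_\gamma(h)}=-(1+o(1))\,\mathcal C(h)+o(1).$$

**Corollary 5.2.** *On the scale (1.1), let $h=\gamma s$ with $s=o(\varepsilon^{-1})$. The ratios in (i) tend to $1$ if and only if*
$$s_-=o(\varepsilon^{-1/6})\qquad\text{and}\qquad s_+=o(\varepsilon^{-2/5}).$$
*In this window also $\mathbb P(H=h)\sim\theta\rho_\gamma(h)$ at lattice points. For all $s=o(\varepsilon^{-1})$, the logarithms of the WASEP and crossover tail probabilities are asymptotically equal.*

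The corollary is immediate from the theorem and (1.2).

**Proof of Theorem 5.1.** By passing to subsequences it suffices to treat four cases: $h$ bounded; $h\to\infty$; $h\to-\infty$ with $\theta\mu_0\to0$; and $\theta\mu_0\ge c$. The first is Proposition 4.1.

*Step 1: the limit density.* Set
$$J_0^-(u)=e^u+f_0(u+|h|,\gamma),\qquad J_0^+(w)=-wh+\gamma^3w^3/12+\log\Gamma(1+w).$$
We claim that
$$\rho_\gamma(h)\sim\sqrt{\mu_0/2\pi}\;e^{\min J_0^-}\quad(h\to-\infty),\qquad \rho_\gamma(h)\sim\frac{e^{\min J_0^+}}{8\pi h}\quad(h\to\infty). \tag{5.1}$$
The minima are over the same intervals as before, and they are again attained at $u_0+o(1)$ and $(1+o(1))w_0$.

Indeed, given a sequence $(h,\gamma)$, take $a=0$ and $r=16\gamma^3/\theta^3$. Let $\theta\to0$ so fast that Proposition 4.1 applies at a lattice point adjacent to $h$, and that $J^\pm-J_0^\pm\to0$. Then (4.2) and (4.7) become (5.1).

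*Step 2: proof of (ii).* The difference $\min J^\pm-\min J_0^\pm$ lies between the values of $J^\pm-J_0^\pm$ at the two minimizers.

In the lower tail,
$$\log E(\mu)=\mu-\theta\mu^2/4+O(\theta\mu+\theta^2\mu^3),$$
and the right side of (3.1) is $o(\theta\mu_0^2)$. The difference is therefore $-(1+o(1))\theta\mu_0^2/4$, which is $-(1+o(1))\mathcal C(h)$.

In the upper tail, (4.9) differs from $\partial_w^2\log\Gamma(1+w)$ by $O(\theta)$ for $w\ge0$. Hence $\log\Gamma_\tau(1+w)-\log\Gamma(1+w)=O(\theta w^2)$ for $w\ge1$. By (4.5) the difference is
$$-(1+o(1))\frac{1+3y^2}{480}\gamma^3\theta^2w_0^5+O(\theta h)=-(1+o(1))\,\mathcal C(h)+O(\theta h).$$
Since $\theta h=(\theta^2h^{5/2})^{1/2}h^{-1/4}$, the last term is $o(\mathcal C)+o(1)$. This proves (ii).

*Step 3: proof of (i) in the second and third case.* By (5.1), $\log\rho_\gamma$ is, up to $o(1)$, Lipschitz between $h$ and $2h$. The Lipschitz constant is $O(w_0)$ or $O(\mu_0)$, and both are $o(1/\theta)$. Lattice sums of $\theta\rho_\gamma$ may therefore be replaced by integrals.

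Also by (5.1), for each $\epsilon>0$ the interval between $h$ and $(1+\epsilon)h$ carries all but a fraction $o(1)$ of the tail of $H_0$. On this interval $\mathcal C\le(1+C\epsilon)\mathcal C(h)$, and $\mathcal C\ge\mathcal C(h)$ on the entire tail. Summing (ii) between $h$ and $2h$ thus proves (i), provided that the probability beyond $2h$ is negligible.

In the lower tail, (2.3) gives $\mathbb P(H\le2h)\le Ce^{f(2|h|)}$. Since $f(2|h|)\sim2^{5/2}f_0(|h|,\gamma)$, this is negligible.

In the upper tail we sum (4.6) over $h'\ge2h$. We bound $\sum P_1(h')$ by (4.8), and $\nu(A)$ by $M(w_0)e^{-9w_0h'/10}$, both with $w_0=w_0(h)$. The sum is at most $e^{-w_0h}$, which is negligible by (4.7).

*Step 4: proof of (i) for $b=\theta\mu_0\ge c$.* Now $\mathcal C(h)\asymp\Delta:=b\mu_0$, so errors $o(\Delta)$ are allowed. Note that $b=o(|h|)$. For $v\sim|h|$, Proposition 3.1 gives
$$f(v)=f_0(v,\gamma)+o(\Delta),\qquad \partial_vf_0\sim-\mu_0. \tag{5.2}$$

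Let $L(x)=\log(-\kappa e^x;\tau)_\infty$, so that $e^{f(v)}=\mathbb Ee^{-L(v+H)}$. The function $L$ is convex and increasing. Comparing a sum with an integral,
$$L'(x)=\theta^{-1}\log(1+\kappa e^x)+O\big(\sigma(x+\log\kappa)\big).$$
Define $x_b$ by $\kappa e^{x_b}=e^b-1$. Then
$$L(x_b)=\frac1\theta\int_0^b\frac{xe^x}{e^x-1}\,dx+O(b),\qquad x_b=u_0+\log\frac{e^b-1}b+O(\theta).$$
By (5.1) and (4.3), $\log\mathbb P(H_0\le h)=f_0(u_0+|h|,\gamma)+\mu_0+o(\Delta)$. Hence, by (5.2), the quantity $Q=f(|h|+x_b)+L(x_b)$ satisfies
$$Q-\log\mathbb P(H_0\le h)=\frac1\theta\Big(\int_0^b\frac{xe^x\,dx}{e^x-1}-b-b\log\frac{e^b-1}b\Big)+o(\Delta)=-\frac{\Psi(b)}\theta+o(\Delta).$$
Markov's inequality gives $\mathbb P(H\le h)\le e^Q$.

For the lower bound fix $\epsilon\le\frac12$. Put $d=\epsilon b$, $v=|h|+x_b+2d$, and $X=v+H$. Let $\mathbb P_v$ be the law reweighted by $e^{-L(X)}$. By (5.2),
$$\mathbb E_v\,e^{L(X)-L(X\mp d)}=e^{f(v\mp d)-f(v)}=e^{\pm(1+o(1))d\mu_0}.$$
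Because $b\ge c$, the slope of $\log(1+\kappa e^x)$ is bounded below on $x\ge x_b-d$. Therefore
$$L'(x_b+d)\ge(1+c\epsilon)\mu_0,\qquad L'(x_b-d)\le(1-c\epsilon)\mu_0.$$
Convexity and Markov's inequality now show that $\mathbb P_v(|X-x_b|<2d)\to1$. On this event $H<h$, so
$$\mathbb P(H\le h)\ge\tfrac12e^{f(v)+L(x_b-2d)}\ge e^{Q-5\epsilon\Delta}.$$
Letting $\epsilon\to0$ completes the proof. $\square$

## 6 Conclusions

The crossover distribution describes the WASEP current with relative accuracy on a window that grows as a power of $1/\varepsilon$. Beyond this window, in the range $|s|\ll\varepsilon^{-1}$, both WASEP tails are thinner than those of the KPZ equation.

The two ends of the window have different origins. In the lower tail the correction comes from replacing the exponential by a $q$-exponential in (2.3), and in the variable $s$ it depends on neither $t$ nor $y$. In the upper tail it comes from the fifth order term of $\Lambda$. For $y=0$ it agrees with the second term in the expansion of the fixed asymmetry rate function of [DZ].

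Our result has three limitations. The parameter $\gamma$ stays in a compact set. Outside the window the correction is determined only to leading order. For $s\lesssim-\varepsilon^{-1/3}$ we treat tail probabilities, but not single values of the current.

## Appendix A: Bessel functions and the trace $M(w)$

Let $a\le|X|/2$, $W=\sqrt{X^2+a^2}$, and $t_0=\operatorname{arsinh}(a/X)$. Shifting the standard integral representations through their saddle points gives
$$I_a(X)=\frac{e^{W-at_0}}{2\pi}\int_{-\pi}^\pi e^{W(\cos\phi-1)+ia(\sin\phi-\phi)}d\phi,\qquad K_a(X)=\frac{e^{-W+at_0}}2\int_{\mathbb R}e^{-W(\cosh x-1)-a(\sinh x-x)}dx.$$
Laplace's method yields Debye's formulas, uniformly in $a$:
$$I_a(X)=(2\pi W)^{-1/2}e^{W-at_0}\big(1+O(1/|X|)\big),\qquad|\arg X|\le\pi/4, \tag{A.1}$$
$$K_a(X)=(\pi/2W)^{1/2}e^{-W+at_0}\big(1+O(1/X)\big),\qquad X>0. \tag{A.2}$$

Put $\alpha=\theta w$, $\mathrm{sh}_\alpha=\sinh(\alpha/2)$, and $\mathrm{ch}_\alpha=\cosh(\alpha/2)$. In the variable $u$, the Hille-Hardy formula reads
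$$\sum_ze^{we_z}\varphi_z(u)\varphi_z(u')=\frac{e^{\alpha r(1+y^2)/4}}{2\,\mathrm{sh}_\alpha}\exp\Big[-\frac{(u+u')\,\mathrm{ch}_\alpha}{2\,\mathrm{sh}_\alpha}\Big]I_a\Big(\frac{\sqrt{uu'}}{\mathrm{sh}_\alpha}\Big). \tag{A.3}$$
$M(w)$ is the integral of its diagonal over $u\ge r$. By (A.1) the diagonal equals $(4\pi\alpha u)^{-1/2}e^{\Theta(u)}(1+O(|\alpha|^2))$, where
$$\Theta(r)=\Lambda(\alpha):=r\Big[\frac{\alpha(1+y^2)}4-\frac{\mathrm{ch}_\alpha-\sqrt{1+y^2\mathrm{sh}_\alpha^2}}{\mathrm{sh}_\alpha}-y\operatorname{arsinh}(y\,\mathrm{sh}_\alpha)\Big] \tag{A.4}$$
and
$$\Theta'(u)=-\frac{\mathrm{ch}_\alpha-\sqrt{1+a^2\mathrm{sh}_\alpha^2/u^2}}{\mathrm{sh}_\alpha}=-\frac\alpha4\Big(1-\frac{a^2}{u^2}\Big)\big(1+O(|\alpha|^2)\big).$$
The integral is dominated by $u-r=O(1/|\alpha|)$, and $1/(|\alpha|r)=O(\theta^2)$. Hence
$$M(w)=(4\pi\alpha r)^{-1/2}\,\frac{4e^{\Lambda(\alpha)}}{\alpha(1-y^2)}\big(1+O(|\alpha|^2)\big),$$
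which is (4.4). Expanding (A.4) in powers of $\mathrm{sh}_\alpha$,
$$\Lambda(\alpha)=r(1-y^2)^2\Big(\frac{\mathrm{sh}_\alpha^3}{24}-\frac{(2+y^2)\,\mathrm{sh}_\alpha^5}{80}+O(|\alpha|^7)\Big).$$
Inserting $\mathrm{sh}_\alpha=\alpha/2+\alpha^3/48+O(|\alpha|^5)$ gives (4.5).

## Appendix B: Proof of Lemma 3.2

We transplant a trial function from one extremal problem, the source, to the other, the target. When the Gaussian problem is the target, we multiply its line weight by $e^{-\delta x^2}$. The supremum of this modified problem is at most $R_{k+\delta}$, as one sees by multiplying $G$ by $e^{-\delta\zeta^2/2}$.

Let $L=Y_0/2\asymp1/\delta$ and $D_\ell=\{|\zeta|\le\ell\}$. Fix a smooth cutoff $\chi$ supported in $D_L$, with $0\le\chi\le1$, $\chi=1$ on $D_{L/2}$, and $|\bar\partial\chi|\le1$. Both targets have the following two properties, where holomorphy refers to the variable $\zeta$ in (3.7) and to $\omega$ in (3.4).

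**(a)** If $G_1$ is holomorphic on $D_L$, there is $G_2$ such that $\chi G_1-G_2$ is entire, and the planar norm of $G_2$ is at most $C$ times that of $G_1\bar\partial\chi$.

**(b)** If a function is holomorphic on the unit discs around the points of a subset of the line, then its line norm on this subset is at most $e^{C/\delta}$ times its planar norm on the union of these discs. The same bound holds for its value at $\zeta=0$.

For (a) we use Hörmander's theorem [Bn]. On a planar domain with smooth strictly subharmonic $\Omega$, the equation $\bar\partial u=\mathsf f$ has a solution with
$$\int|u|^2e^{-\Omega}\le\int|\mathsf f|^2e^{-\Omega}/\partial\bar\partial\Omega.$$
For the Gaussian weight this gives (a) at once.

For (3.4) take $\Omega=-\log(|\omega|^aK_a(2|\omega|))$ on $\mathbb C\setminus\{0\}$. Let $X=2|\omega|$, and let $\langle\cdot\rangle$ be the average with weight $e^{-X\cosh x+ax}dx$. By the Brascamp-Lieb variance inequality [BL],
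$$X^2\,\partial\bar\partial\Omega=-(X\partial_X)^2\log K_a=X\langle\cosh x\rangle-X^2\operatorname{Var}(\cosh x)\ge X\langle1/\cosh x\rangle>0.$$
On the image of $D_L$ we have $a\le X$, so $\partial\bar\partial\Omega\ge c/|\omega|$ there. This compensates the factor $|d\zeta/d\omega|^2=1/(4|\omega|)$. The weight is bounded below near $\omega=0$, so the singularity of the solution at $0$ is removable. This proves (a).

Property (b) follows from the mean value inequality. In the Gaussian case we use $m\le C/\delta$ and $\int e^{-\lambda x-\delta x^2}dx\le e^{C/\delta}$. In the case (3.4) we use $\bar v\le C/\delta$ and the fact that $x^aK_a(2x)$ decreases. On the unit disc around $\omega=x\ge0$, the weight is therefore at least
$$x^aK_0(2x+2)\ge cx^ae^{-2x}(1+x)^{-1/2}.$$

Now let $\eta=A\delta$, where the constant $A$ is chosen large below. For the upper bound of the lemma, the source is (3.3) and the target is Gaussian with $4k^2=4+2\eta$. For the lower bound, the source is Gaussian with $4k^2=4-2\eta$ and the target is (3.3).

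Let $G$ be a trial function for the source with denominator $1$, and put $G_1=Ge^{-\eta\zeta^2/2}$. By (3.6), in both cases, on $D_L$ and on $[-L,0]$,
$$|G_1|^2\times(\text{target weight})\le e^{C\delta-\eta|\zeta|^2/2}\,|G|^2\times(\text{source weight}). \tag{B.1}$$
Take $G_2$ from (a) and set $\tilde G=\chi G_1-G_2$.

By (B.1), the squared planar norm of $G_2$ is at most $Ce^{-\eta L^2/50}$. So is the squared planar norm of $\tilde G$ outside $D_{L/5}$. Here $\eta L^2\ge cA/\delta$, while the constant in (b) does not depend on $A$.

The function $G_2$ is holomorphic inside $D_{L/2}$. Apply (b) to $G_2$ on $[-L/4,0]$ and to $\tilde G$ on the rest of the line. For $A$ large, $|G_2(0)|$ and both line norms are at most $e^{-2/\delta}$.

Consequently $\tilde G$ has target denominator at most $1+C\delta$, and $|\tilde G(0)-G(0)|\le e^{-2/\delta}$. Taking the supremum over $G$ gives
$$R_{\rm source}\le(1+C\delta)R_{\rm target}+e^{-1/\delta}$$
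in both directions. This is Lemma 3.2. $\square$
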